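# Random unfriendly seating arrangement in a theater: no closed form beyond two rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unfriendly seating problem has closed-form solutions for one and for two rows of seats. We prove that for three or more rows the generating function of the expected number of seats taken by a given time satisfies no algebraic differential equation in either variable. The same holds for slabs of $\mathbb Z^d$, $d\ge2$. Among all finite connected cross-sections, exactly the complete graphs are solvable in this sense. For four rows we also show that the coverage of the infinite strip is not D-finite.

## 1. Introduction

In the unfriendly seating arrangement problem of Freedman and Shepp [10], customers choose seats in a row at random, never next to a seat already taken, until no choice remains. Friedman and Rothman [11] showed that the proportion of occupied seats tends to $\frac12(1-e^{-2})$. An equivalent dimer model had been treated by Flory [9] and by Page [18], who obtained its bivariate generating function from a Riccati equation. The process is the basic lattice example of random sequential adsorption [6]. On a general graph it is the random greedy algorithm for a maximal independent set [14].

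For two rows the limiting proportion is $\frac14(2-e^{-1})$, as found by Fan and Percus [7] and by Baram and Kutasov [2]. Chern, Hwang and Tsai [4] solved this model rigorously, again by Riccati equations, and remarked how few such models are exactly solvable. Ladders with longer exclusion are solved in [5], and a three-row lattice in [3] (to our understanding, with the rows closed into a cylinder). Georgiou, Kranakis and Krizanc [12] posed the problem for a theater with $m$ rows. No closed form has been found for general $m$ or for the square lattice, but we know of no earlier theorem excluding one.

A function is *D-finite* if it satisfies a linear differential equation with polynomial coefficients. It is *differentially algebraic* if it satisfies some nontrivial polynomial differential equation, and *differentially transcendental* otherwise. Differentially algebraic functions include the solutions of all finite systems of Riccati equations with rational coefficients. They also include everything built from D-finite functions by algebraic operations, composition and integration.

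Let $X_n(u)$ be the number of seats taken in an $m\times n$ theater when each seat has been tried with probability $u$. We prove that
$$\sum_{n\ge1}\mathbb E\,X_n(u)\,z^n\quad\text{is differentially algebraic if and only if } m\le2 .$$
This follows from a classification for arbitrary cross-sections (Theorems 1 and 2), which also covers $\mathbb Z^d$. The negative statement persists when either variable is fixed at a transcendental value. It does not decide the single value $u=1$, the jammed state. For the coverage of an infinite strip we obtain a negative result for $m=4$ only (Theorem 3).

Our starting point is the classical expansion of adsorption kinetics in growing clusters [1, 6]. Testing solvability by an expansion in an auxiliary parameter is an idea of Guttmann and Enting [13], used by Rechnitzer [20] to prove that anisotropic self-avoiding polygons are not D-finite. See [15] for recent work on the Ising model. Our criterion, Lemma 4, is modeled on Ostrowski's theorem on Dirichlet series [17]. The use of a transcendental constant in Section 6 follows Flajolet [8].

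## 2. Recurrences and solutions

Let $H$ be a finite connected graph, whose vertices we call *rows*. The seats are the pairs $(a,i)$ with $a\in H$ and $1\le i\le n$, and those with a given $i$ form a *column*. Two seats are neighbors if they lie in the same column and adjacent rows, or in the same row and consecutive columns. The theater is the case where $H$ is a path.

Each seat is tried once, at an independent uniform time in $[0,1]$, and is taken unless a neighbor is already taken. Let $X_n(u)$ count the seats taken by time $u$, and put
$$M(z,u):=\sum_{n\ge1}\mathbb E\,X_n(u)\,z^n .$$

We also admit $H=\mathbb Z^{d-1}$, $d\ge2$, which gives a slab of thickness $n$ in $\mathbb Z^d$. Then $X_n(u)$ counts the seats taken in one fixed row, and we identify its mean with its Taylor series at $u=0$.

Give the seats of a finite set $T\subset H\times\mathbb Z$ distinct labels $y_v$. A *peak* is a seat whose label exceeds those of all its neighbors in $T$. If $T$ meets $\ell(T)$ columns, define
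$$W(z,x):=\sum_T z^{\ell(T)}\operatorname{vol}\{y\in(0,x)^T:\ y\text{ has exactly one peak}\}.$$
The sum is over $T$ up to horizontal translation, or up to all translations if $H$ is infinite. Only connected sets contribute, and $W\in\mathbb Q[z][[x]]$.

**Lemma 1.** *We have $M(z,u)=-W(z,-u)/(1-z)^2$.*

*Proof.* Label the seats tried by time $u$ with their times. For indeterminates $w_v$,
$$\prod_{v\text{ taken}}(1-w_v)=\sum_T(-1)^{|T|}\prod_{v\text{ peak of }T}w_v ,$$
where $T$ runs over the sets of tried seats. Indeed, the earliest seat $v$ is taken. Adding $v$ to a set $T$ changes no other peak, and $v$ becomes a peak exactly when $T$ contains no neighbor of $v$. So the sum is $1-w_v$ times the same sum with $v$ and its neighbors deleted, and induction applies.

Now extract the coefficient of $w_v$, take expectations and sum over $v$. A set meeting $\ell\le n$ columns has $n-\ell+1$ translates, which gives the factor $(1-z)^{-2}$. For infinite $H$, apply the identity to the cluster of tried seats containing $v$. For small $u$ this cluster is finite and the series converges absolutely. ∎

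Call a seat of $T$ a *head* if its label exceeds those of its neighbors in $T$ within its own column. A *diagram* consists of:

- a labelled set $T$;
- a distinguished head, the *root*;
- for every other head, one or two arrows from it to horizontal neighbors in $T$ with larger labels.

Its weight is $z^{\ell(T)}$ times a factor $-1$ for each head with two arrows.

Inclusion–exclusion on the two horizontal neighbors of each head shows that the signs of the possible arrow systems add up to $1$ if the root is the only peak, and to $0$ otherwise. Hence
$$\Omega(z,x):=\partial_xW(z,x)$$
is the total weight of the diagrams with root label $x$, the other labels being integrated. Every seat has an *ascending path* to the root, made of arrows and of steps to a larger label within a column. In particular, the column maxima decrease away from the root.

A *cut* is the gap between two consecutive columns met by $T$. Each cut is crossed by an arrow pointing towards the root.

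**Lemma 2.** *Two arrows crossing the same cut lie in distinct, nonadjacent rows.*

*Proof.* The rows are clearly distinct. Suppose that they are adjacent. If the arrows have the same direction, they start from two adjacent heads of one column, which is impossible. Otherwise they go from $(a,i+1)$ to $(a,i)$ and from $(b,i)$ to $(b,i+1)$, say. Then
$$y_{a,i}>y_{a,i+1}>y_{b,i+1}>y_{b,i}>y_{a,i},$$
a contradiction. ∎

A *block* is a diagram in which every cut is crossed by at least two arrows. If it has $N$ seats and $\ell$ columns, its *excess* is $\kappa:=N-2\ell$. The *trivial* block, a single seat, has $\kappa=-1$. All other blocks have $\kappa\ge0$.

Let $f_a(y)-1$ be the total weight of the diagrams whose root lies in row $a$ of their first column and has label less than $y$. For a block with $N_-$ seats in its first column and $N_+$ in its last, put
$$E_\pm:=1-N_\pm+\sum_w f_{\operatorname{row}(w)}(y_w),$$
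where $w$ runs over the corresponding column. We write $\int_{\mathscr B}$ for the weighted sum over a family $\mathscr B$ of blocks, integrated over all labels except that of the root.

**Lemma 3.** *Let $\mathscr B$ be the family of all blocks, and $\mathscr B_a$ that of the nontrivial blocks rooted in row $a$ of their first column. Then*
$$f_a'=zf_a+\int_{\mathscr B_a}E_+,\qquad f_a(0)=1,\qquad \Omega=\int_{\mathscr B}E_-E_+ .\tag{1}$$

*Proof.* Suppose that a cut to the right of the root is crossed by a single arrow $v\to w$. Every ascending path from the right of the cut passes through $v$. So $v$ has the largest label on that side and has no second arrow. That side is therefore a diagram rooted at $v$, subject only to $y_v<y_w$. Conversely, any such diagram can be attached to $w$.

The left side is symmetric. Cutting at the nearest single-arrow cut on each side of the root, if there is one, gives (1). ∎

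**Theorem 1.** *Let $H$ be the complete graph on $m$ vertices, and put*
$$P(x):=\frac{(1+x)^m-1}{m},\qquad \Phi(x):=z\int_0^xP(s)\,e^{z(P(x)-P(s))}\,ds .$$
*Then*
$$W=mz\Big(P+2P'\Phi+P''\Phi^2+P'\int_0^x\Phi'(s)^2\,ds\Big).$$
*In particular, $M$ is D-finite in $z$ and in $u$.*

*Proof.* By Lemma 2, all blocks are single columns. The function $\varphi:=f_a-1$ does not depend on $a$. With $\Phi:=\int_0^x\varphi$, equation (1) reads
$$\varphi'=z\big(P'(1+\varphi)+P''\Phi\big).$$
Hence $\Phi'=z(P+P'\Phi)$, which gives the stated $\Phi$. Integrating $z(1+\sum_w\varphi(y_w))^2$ over all nonempty labelled columns gives $W$. D-finiteness follows from the closure properties in [16]. ∎

For $m=2$ and $u=1$ this yields
$$M=\frac{z}{(1-z)^2}\bigg(1-\frac{z^2}2\Big(\int_0^1(1-v^2)e^{-zv^2/2}\,dv\Big)^2\bigg),$$
and we recover $\mathbb E\,X_n(1)\sim(1-e^{-1}/2)\,n$, as in [4].

## 3. Differential transcendence

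**Theorem 2.** *Let $H$ be a finite connected graph that is not complete, or let $H=\mathbb Z^{d-1}$ with $d\ge2$. Then $M(z,u)$ satisfies no nontrivial polynomial equation*
$$\mathcal P(z,u,M,\partial M,\dots,\partial^rM)=0,$$
*either for $\partial=\partial_z$ or for $\partial=\partial_u$. Moreover:*

1. *For each transcendental $z$, the series $u\mapsto M(z,u)$ is differentially transcendental.*
2. *If $H$ is finite, then for each transcendental $u$ the series $z\mapsto M(z,u)$ is differentially transcendental.*
3. *If $H$ is finite, then $\sum_{n\ge1}\mathbb E(t^{X_n(u)})z^n$ is differentially transcendental in $z$ over $\mathbb C(z,u,t)$.*

Part 2 applies, for instance, at $u=1-e^{-1}$. This is the moment at which, under Poisson arrivals, each seat has been tried once on average. For $H=\mathbb Z$, the number $\mathbb E\,X_n(u)/n$ is the coverage of the infinite strip with $n$ rows.

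The theorem rests on the following expansion, proved in Sections 4 and 5. The *type* of an entire function means its exponential type.

**Proposition 1.** *For $H$ as in Theorem 2, there is a formal series $F=\sum_{n\ge1}\varepsilon^{n-2}F_n(\xi)$, with entire D-finite coefficients, having the following properties.*

*(a) Every polynomial differential equation in $x$ or in $z$ satisfied by $\Omega$ is also satisfied by $F$, with $z=\varepsilon^{-2}$ and $x=\varepsilon\xi$.*

*(b) For $k\ge2$, the function $F_{2k}$ has type $4\sqrt k$, and $\log|F_{2k}(\xi)|\sim4\sqrt k\,\xi$ as $\xi\to+\infty$.*

We use two standard facts about a linear differential operator $L$ over $\mathbb C(\xi)$.

First, $L$ has a full space of formal solutions at infinity. This space is graded by finitely many *exponential parts* $q$, which are polynomials without constant term in a root of $\xi$. They have algebraic coefficients if $L$ is defined over $\mathbb Q$. The formal solutions of all operators lie in one graded differential domain, whose fraction field has constants $\mathbb C$. For every $\mathbb Q$-linear form $\lambda$, multiplication by $\lambda(q)$ in degree $q$ is a derivation of this domain that commutes with $d/d\xi$ and vanishes on $\mathbb C(\xi)$. See [19, Chapter 3].

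Second, on the positive axis the companion system has a fundamental matrix $Y(\xi)\operatorname{diag}(e^{q(\xi)})$, with $Y$ and $Y^{-1}$ polynomially bounded [22]. Together with Cauchy's estimates this gives:

> **(G)** Let $g$ be entire with $Lg=0$. If $\log|g(\xi)|$ and $\log\max_{|w|=\xi}|g(w)|$ are both asymptotic to $c\,\xi^j$ as $\xi\to+\infty$, where $c>0$ and $j\ge1$, then some exponential part of $L$ satisfies $\operatorname{Re}q(\xi)\sim c\,\xi^j$.

**Lemma 4.** *Let $F=\sum_{n\ge n_0}\eta^nF_n(\xi)$, where $F_n$ is meromorphic and D-finite with minimal operator $L_n$. If $F$ is differentially algebraic in $\xi$ over $\mathbb C(\xi,\eta)$, then the exponential parts of all the $L_n$ span a finite-dimensional space over $\mathbb Q$.*

*Proof.* Let $\mathcal P(F,\dots,F^{(r)})=0$ be an equation of least total degree. Its linearization at $F$ is then nonzero. Write it as $\eta^\nu(\Lambda_0+O(\eta))$, where $\Lambda_0\ne0$ is a linear operator of order at most $r$.

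Suppose that the span is infinite-dimensional. Choose $n_1<\dots<n_{r+1}$ such that $L_{n_i}$ has an exponential part outside the span of those of the $L_n$ with $n<n_i$. For large $N$, let $K$ be the Picard–Vessiot field of the $L_n$ with $n\le N$, and let $V_n\subset K$ be their solution spaces. We may identify $K$ with a field of formal solutions.

The first fact above gives a derivation $D$ of $K$ that preserves every $V_n$, vanishes on $V_n$ for $n<n_i$, and is diagonalizable and nonzero on $V_{n_i}$. By minimality of $L_{n_i}$, the Galois orbit of $F_{n_i}$ spans $V_{n_i}$. Hence some Galois conjugate $D_i$ of $D$ satisfies $D_i^2F_{n_i}\ne0$.

Truncate $F$ after $\eta^N$. The equation $\mathcal P=0$ remains true up to $O(\eta^{N-C})$, with $C$ independent of $N$. Apply $D_i$ coefficientwise and take the coefficient of $\eta^{\nu+n_i}$. This gives
$$\Lambda_0Y_i=0,\qquad Y_i:=D_iF_{n_i}\in V_{n_i}.$$
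We have $D_iY_j=0$ for $j<i$, while $D_iY_i\neq0$. So $Y_1,\dots,Y_{r+1}$ are linearly independent over $\mathbb C$, which is impossible for an operator of order at most $r$. ∎

*Proof of Theorem 2.* If $M$ satisfies such an equation, then so does $W$, and so does $\Omega=\partial_xW$. When $\partial=\partial_z$, the last step follows by differentiating an equation of least degree with respect to $x$. This gives a nontrivial linear equation for $\Omega$ over a differential field of finite transcendence degree.

By Proposition 1(a), $F$ satisfies the equation for $\Omega$. There are two cases.

- The derivation $x\partial_x$ is $\xi\partial_\xi$ at fixed $\varepsilon$. We apply Lemma 4 with $\eta=\varepsilon$.
- The derivation $z\partial_z$ is $\frac12\xi\partial_\xi$ at fixed $x$. We write $F=\sum x^{n-2}\xi^{2-n}F_n(\xi)$ and apply Lemma 4 with $\eta=x$.

In both cases, the real parts of the coefficients of $\xi$ in the exponential parts span a finite-dimensional space over $\mathbb Q$. By Proposition 1(b) and (G), these numbers include $4\sqrt k$ for every $k\ge2$. Square roots of distinct primes are linearly independent over $\mathbb Q$, so we have a contradiction.

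For parts 1 and 2, let $\alpha$ be the transcendental value. The coefficients of an equation for the specialized series solve a linear system over $\mathbb Q(\alpha)$, so they may be chosen in that field. We can then replace $\alpha$ by an indeterminate and apply the main assertion.

For part 3, write the series as $z/(1-z)+(t-1)\widetilde M$, so that $\widetilde M=M$ at $t=1$. Divide an equation for $\widetilde M$ by the largest possible power of $t-1$, and put $t=1$. ∎

## 4. Growth of the blocks

In this section $z=1$ and the root has label $\xi$. We consider
$$I(\xi)=\int g_-(y_{w_-})\,g_+(y_{w_+}),\tag{2}$$
taken over the blocks of a fixed excess $\kappa$ and the seats $w_-$, $w_+$ of their first and last columns. Here $g_\pm$ are entire of type at most $\tau_\pm$. We may prescribe $N_\pm$ and the rows of the root and of $w_\pm$. We may also require the root to lie in the first column. If $H$ is infinite, the row of the root is always fixed.

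The *majorant* of (2) is obtained by dropping all signs and replacing the Taylor coefficients of $g_\pm$ by their absolute values. To *collapse* the $i$ lowest seats means to fix their order and set their labels to zero instead of integrating over them.

**Lemma 5.** *The following hold.*

*(i) If $g_\pm$ are D-finite, so is $I$. This remains true if the $i$ lowest seats are collapsed, with prescribed positions of $w_\pm$ among them.*

*(ii) The majorant of $I$ has type at most $\sqrt{8(\kappa+1)+2\tau_-^2+2\tau_+^2}$.*

*(iii) If $\kappa\ge0$, $g_-=1$ and the root lies in the first column, then this type is at most $\sqrt{4(\kappa+1)+\tau_+^2}$. The inequality is strict if $\tau_+=0$.*

*(iv) Let $\kappa+1=2k\ge4$. The integral of $(1-N_-)(1-N_+)$ over all blocks of excess $\kappa$ equals $G+R$, where $G$ has nonnegative coefficients, $\log G(\xi)\sim4\sqrt k\,\xi$, and $R$ has type less than $4\sqrt k$.*

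*Proof.* **Stretches and lines.** Call a column *special* if it is the first, the last, or has at least three seats. The columns between two consecutive special columns form a *stretch*, possibly empty. There are at most $\kappa+1$ stretches.

By Lemma 2, a nonempty stretch consists of two *lines* in nonadjacent rows, with end points in the adjoining special columns. Every edge of a line carries an arrow. Every interior seat is a head, and so has an outgoing arrow unless it is the root.

Consider a line with $j$ interior seats, none of them the root, and with end labels $s\ge s'$. Either all its arrows have one direction, or it has exactly one *valley*, a seat with two arrows. The volumes of the interior labels in the two cases are
$$\frac{(s-s')^j}{j!}\qquad\text{and}\qquad\frac{(s+s')^j-(s-s')^j}{2\,j!}.\tag{3}$$
We call $s-s'$ and $s+s'$, respectively, the *variation* of the line. A line with the root in its interior is split by the root into two such lines, and its variation is the sum of theirs.

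Group the blocks into *classes* according to:

- the seats in the special columns and the order of their labels;
- which stretches are empty;
- the arrows incident to special seats;
- the shapes of the lines and the stretch or special seat containing the root.

There are finitely many classes. This also holds for infinite $H$, because ascending paths change rows only in special columns.

**Proof of (i).** Put $J(w):=\sum_j w^j/j!^2$. By (3), summing a stretch over its length gives a linear combination of terms $J(LL')-1$ and $L'J'(LL')$, where $L,L'$ are linear forms in $\xi$ and the special labels. Each class therefore contributes the integral of a D-finite power series over a simplex.

Such an integral is computed by taking antiderivatives and identifying variables, and these operations preserve D-finiteness [16]. For collapsed seats, declare their columns special too and use (3) with zero labels.

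**A quadratic inequality.** If the two lines of a stretch have variations $A$ and $B$, its unsigned weight is at most $(1+A+B)e^{2\sqrt{AB}}$. We bound $AB$.

First suppose that the root is not inside the stretch. Let $y\ge y'$ be the maxima of the adjoining special columns, $y$ being the one on the side of the root. The ascending path from $y'$ runs along one line, so that line is monotone and $A\le y-y'$. For the other line, $B\le y+y'$, and $B\le y$ if it has no valley. Thus
$$AB\le y^2-y'^2 .\tag{4}$$

Now suppose that the root is inside the stretch, and let $y_1\ge y_2$ be the adjoining maxima. The ascending path from $y_1$ runs directly along the line of the root. Write $A$ for the variation of that line. The path from $y_2$ has two possibilities.

- It also runs along the line of the root. Then $A=2\xi-y_1-y_2$ and $B\le y_1+y_2$, with $B\le y_1$ if there is no valley. Hence $AB+y_1^2+y_2^2\le2\xi^2-2(\xi-y_1)(\xi-y_2)$.
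- It runs along the other line. Then $B\le y_1-y_2$ and $A\le2\xi-y_1+y_2$, with $A\le 2\xi-y_1$ if there is no valley. Hence $AB+y_1^2+y_2^2\le2\xi y_1-2y_2(\xi-y_1)$.

In both cases
$$AB\le2\xi^2-y_1^2-y_2^2 .\tag{5}$$

We have also shown that each stretch has at most one valley. Moreover, if it has none, if $AB>0$, and if both adjoining maxima are positive, then (4) or (5) is strict. All these inequalities extend to the closed simplex of special labels.

Let $y_\pm$ be the maxima of the two end columns. Summing over the nonempty stretches gives
$$\sum_iA_iB_i+y_-^2+y_+^2\le2\xi^2 .\tag{6}$$

**Proof of (ii) and (iii).** The type contributed by a class is at most the maximum, over its closed simplex at $\xi=1$, of
$$2\sum_i\sqrt{A_iB_i}+\tau_-y_-+\tau_+y_+ .$$
Cauchy–Schwarz and (6) give (ii). If the root is in the first column, then $\sum A_iB_i+y_+^2\le\xi^2$, which gives the bound in (iii).

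Equality in (iii) with $\tau_+=0$ would require $\kappa+1$ stretches, each with $AB>0$ and equality in (4). The first column would then have only two seats. The one that is not the root is a head, so all arrows of its line point away from the first column. Then $B\le y'$ in the first stretch, and (4) is strict there. So equality is never attained, and strictness follows by compactness.

**Proof of (iv).** A class can attain the bound $4\sqrt k$ only at a point where it has $2k$ nonempty stretches, each with $AB=\xi^2/k$ and equality in (4) or (5). This has three consequences.

- The end columns have exactly two seats.
- By (4), at most $k$ stretches lie entirely on either side of the root. So the root is neither in an end column nor in one of the two outer stretches.
- Each interior special column has a positive maximum, by (4) for the next stretch outwards. So each of the $2k-2$ inner stretches has a valley.

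Let $G$ be the contribution of the classes with $2k$ nonempty stretches and these three properties. Let $R$ be the rest. By compactness, $R$ has type less than $4\sqrt k$.

Consider a block counted by $G$. The seats in its end columns are heads other than the root, so both lines of each outer stretch point inwards. In an inner stretch not containing the root, neither line starts with an arrow from the special column nearer the root. Thus special seats send arrows only towards the root, and the seats with two arrows are exactly the $2k-2$ valleys. The sign is $+1$, and $(1-N_-)(1-N_+)=1$. So $G$ has nonnegative coefficients.

It remains to bound $G$ from below. Since $H$ is connected and not complete, it has nonadjacent rows $a,b$ with a common neighbor $c$. Use lines in rows $a$ and $b$. Give each interior special column the rows $a,c,b$, with $y_a>y_c>y_b$, and put the root in row $a$ of the middle one. Let row $a$ decrease away from the root, and let row $b$ have a valley in every inner stretch.

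For $0\le j\le k$, keep the labels of the $j$th special column from the middle within distance $1$ of $\xi\sqrt{1-j/k}$. Every stretch then has $AB=\xi^2/k+O(\xi)$. By (3), each contributes $\exp((2/\sqrt k+o(1))\xi)$. There are $2k$ stretches, so $\log G(\xi)\ge(4\sqrt k+o(1))\xi$. ∎

## 5. The polynomial part

We now prove Proposition 1. A direct rescaling of $\Omega$ would be dominated by long chains of trivial blocks. We first remove them by a homomorphism that respects differential equations.

**First scaling.** Put $z=1/\delta$ and $x=\delta\zeta$, and rescale all labels in the same way. The first equation in (1) becomes
$$\frac{df_a}{d\zeta}=f_a+r_a,$$
where a block enters $r_a$ with the factor $\delta^{N-\ell}$. It enters $\Omega$ with the factor $\delta^{N-\ell-1}$.

Nontrivial blocks satisfy $2\le N\le2(N-\ell)$, so finitely many occur at each power of $\delta$. By induction on that power,
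$$f_a,\ \delta\Omega\in\mathbb C[\zeta,e^\zeta][[\delta]] .$$

Let $\pi$ be the ring homomorphism that sends $e^\zeta$ to $0$ and fixes $\zeta$ and $\delta$. It commutes with $\partial_\zeta$ and $\partial_\delta$. Hence $\pi\Omega$ satisfies every polynomial differential equation that $\Omega$ satisfies. Also $p_a:=\pi f_a$ solves $dp_a/d\zeta=p_a+\pi r_a$. Its coefficients are polynomials, so
$$p_a=-\sum_{j\ge0}\partial_\zeta^{\,j}\,\pi r_a .\tag{7}$$

The map $\pi$ commutes with integration from $0$ only up to a constant. Expand $E_\pm$ and split each block integral according to the order of its labels. This produces terms
$$I=g_N(\zeta)\int_{0<s_1<\dots<s_{N-1}<\zeta}\ \prod_{j<N}g_j(s_j)\,ds ,$$
where each $g_j$ is $1$, $f_a$ or $f_a^2$. Applying $\pi$ one integration at a time gives
$$\pi I=\sum_{i=0}^{N-1}c_i\,\pi g_N(\zeta)\int_{0<s_{i+1}<\dots<s_{N-1}<\zeta}\ \prod_{i<j<N}\pi g_j(s_j)\,ds .\tag{8}$$
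Here $c_0=1$, and $c_i\in\mathbb C[[\delta]]$ depends only on $g_1,\dots,g_i$. For each $i$ it therefore takes finitely many values. (For infinite $H$, all the $f_a$ are equal.) The $i$th term of (8) is the integral with its $i$ lowest seats collapsed.

Collapsing does not increase the bounds on the type. To see this, take monomials for the surviving factors. The collapsed integral is then $\zeta^{D-i}/\prod d_j$, with distinct positive integers $d_j\le D-i$. The full integral with $g_1=\dots=g_i=1$ is $\zeta^D/(i!\prod(d_j+i))$. Since
$$\prod(1+i/d_j)\le\binom Di,$$
the former is majorized by the $i$th derivative of the latter.

**Second scaling.** Put $\delta=\varepsilon^2$ and $\zeta=\xi/\varepsilon$, so that $z=\varepsilon^{-2}$ and $x=\varepsilon\xi$. The monomial $\delta^b\zeta^c$ becomes $\varepsilon^{2b-c}\xi^c$, and we call $2b-c$ its *order*. On series whose orders are bounded below, this substitution is an injective ring homomorphism compatible with $z\partial_z$ and $x\partial_x$.

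Before any factors $p_a$ are inserted, a block of excess $\kappa$ has order $\kappa+1$ in $r_a$ and order $\kappa-1$ in $\Omega$. Each collapsed seat and each derivative in (7) adds $1$ to the order. Each power of $\delta$ taken from $c_i$ adds $2$. It follows from (7) and (8), by induction on the power of $\delta$, that all monomials of $p_a$ have order at least $1$. Thus
$$p_a=\sum_{k\ge1}\varepsilon^kp_{a,k}(\xi).$$

We claim that each $p_{a,k}$ is entire and D-finite, and that
$$\tau_k:=\max_a\operatorname{type}(p_{a,k})<2\sqrt k .\tag{9}$$
Put $\tau_0:=0$. By (7) and (8), $p_{a,k}$ is a finite linear combination of derivatives of possibly collapsed integrals (2), rooted in the first column. In each of them $g_-=1$, and $g_+$ is either some $p_{b,k'}$ or $1$, in which case we set $k'=0$. We always have $\kappa+1+k'\le k$.

Lemma 5(i) and induction give D-finiteness. Lemma 5(iii) bounds the type by $\sqrt{4(\kappa+1)+\tau_{k'}^2}$. For $k'\ge1$ this is less than $2\sqrt k$ by induction, and for $k'=0$ we use the strictness in (iii). This proves (9).

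The orders in $\pi\Omega$ are therefore bounded below, and we define $F$ as its image under the second scaling. Part (a) of the proposition follows.

By (1) and (8), $F_n$ is a finite linear combination of possibly collapsed integrals (2), with
$$n=\kappa+1+k_-+k_++i+2s .$$
Here $i$ seats are collapsed and $\delta^s$ is taken from $c_i$. The factors $g_\pm$ are coefficients $p_{a,k_\pm}$, or they equal $1$ and $k_\pm=0$. So $F_n$ is entire and D-finite.

By Lemma 5(ii), such a term has type at most
$$\sqrt{8(\kappa+1)+2\tau_{k_-}^2+2\tau_{k_+}^2}.$$
By (9), this is less than $\sqrt{8n}$ unless $k_-=k_+=i=0$, in which case also $s=0$. The terms with all these indices zero form the integral of $(1-N_-)(1-N_+)$ over the blocks of excess $n-1$. For $n=2k$, Lemma 5(iv) now gives part (b). This completes the proofs of Proposition 1 and Theorem 2. ∎

## 6. An infinite strip

The coverage of an infinite strip corresponds to $z=1$, which Theorem 2 does not reach. For four rows a different argument applies.

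**Theorem 3.** *For the theater with four rows, the coverage $\theta(u):=\lim_n\mathbb E\,X_n(u)/(4n)$ extends to an entire function that is not D-finite.*

*Proof.* Give a $2\times n$ array independent uniform labels. Let $a_n$ be the probability that none of the $n-2$ inner seats of its bottom row is a peak. We have $a_{n+n'}\le a_na_{n'}$ and $a_n\ge2^{-n}$. Hence $\mu:=\lim a_n^{1/n}>0$ exists, and $a_n\ge\mu^n$. We show that
$$\log W(1,x)\sim\tfrac12\mu x^4\qquad(x\to+\infty),\tag{10}$$
and that $\mu$ is transcendental.

These two facts suffice. The series $W(1,x)$ has nonnegative rational coefficients, so it is entire by (10). Lemma 1 and dominated convergence give $\theta(u)=-W(1,-u)/4$. If $\theta$ were D-finite, it would satisfy a linear equation over $\mathbb Q(u)$, and (G) would make $\mu$ algebraic.

**Upper bound in (10).** The column containing the peak has weight at most $(1+x)^4$. On each side of it the column maxima decrease. Put $x_k:=kx/K$, and let *zone* $k$ of one side consist of the columns whose maxima lie in $(x_{k-1},x_k]$.

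If a zone has $L$ columns, their maxima have volume $(x/K)^L/L!$. Let each of the other $3L$ seats be absent or have a label in $(0,x_k)$. Their total weight is $(1+x_k)^{3L}$. After normalization they are independent, and each is absent with probability $o(1)$.

Split the zone into groups of $b$ columns, each followed by another column of the zone, with at most $b$ columns left over. Sum over the rows of the maxima. In each group there are two cases.

- The maximum stays in one row throughout the group and the next column. Then the outer row in the other half of the strip has no inner peak. This has probability at most $a_b+o(1)$.
- The maximum changes row. The new maximum is not a peak, so its neighbor in the preceding column has a label between the two maxima. This has probability at most $1/k$, for each of at most $4^b$ choices of rows.

The events for different groups are independent. Given $\eta>0$, choose $b$ and $k_0$ with $a_b+4^b/k_0<(\mu+\eta)^b$. For large $x$, a zone with $k\ge k_0$ then has weight
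$$O\Big(\exp\big((\mu+\eta)(x/K)(1+x_k)^3\big)\Big).$$
The other zones obey this bound with $4$ in place of $\mu+\eta$. Multiply over the zones on both sides, and let $x\to\infty$, $K\to\infty$ and $\eta\to0$, in that order.

**Lower bound in (10).** Use full columns, with the peak in row 2 and its label above $x_{K-1}$. Give the other seats of its column labels below $1$, with row 4 below row 3.

On each side, for $2\le k<K$, take $L\ge2$ columns whose labels in row 2 decrease within $(x_{k-1},x_k)$. Give the two end seats of row 3 in this zone labels in $(x_{k-1}-1,x_{k-1})$, and give all remaining seats labels below $x_{k-1}-1$. Only the inner seats of row 4 can now be peaks. The zone therefore contributes at least
$$\sum_{L\ge2}\frac{(x/K)^L}{L!}(x_{k-1}-1)^{3L-2}\mu^L .$$
Multiplying over the zones and letting $x$ and then $K$ tend to infinity proves (10).

**Transcendence of $\mu$.** Apply inclusion–exclusion to the peaks in the bottom row. A run of $k$ peaks at successive distance two occupies $2k+1$ columns and has probability
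$$\gamma_k=\int_{[0,1]^k}y_1y_k\prod_{i\le k}y_i\prod_{i<k}\min(y_i,y_{i+1})\,dy .$$
Disjoint runs are independent. Hence, for small $s$,
$$\sum_{n\ge0}a_ns^n=\frac1{1-s-\sum_{k\ge1}(-1)^k\gamma_ks^{2k+1}}=\frac1{1-s\,g(1)},$$
where
$$g(y)=y-s^2\int_0^1\min(y,v)\,v\,g(v)\,dv .$$
This equation is equivalent to $g''=s^2yg$ with $g(0)=0$ and $g'(1)=1$. Solving by power series gives
$$g(1)=\frac{S(s)}{S(s)+\frac32sS'(s)},\qquad S(s):=\sum_{k\ge0}\frac{(s/3)^{2k}}{k!\,(4/3)_k}.$$
By Pringsheim's theorem, $1/\mu$ is a zero of $(1-s)S(s)+\frac32sS'(s)$. Numerically, $\mu\approx0.64$.

Siegel [21] proved the following for rational $\nu$ that is neither a negative integer nor half an odd integer: the function
$$K_\nu(w)=\sum_{k\ge0}\frac{(-1)^k(w/2)^{2k}}{k!\,(\nu+1)_k}$$
and its derivative take algebraically independent values at every nonzero algebraic point. Since $S(s)=K_{1/3}(2is/3)$, the zero $1/\mu$ cannot be algebraic. ∎

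We expect $M(z,1)$ and the coverage of the infinite strip to be differentially transcendental for every theater with $m\ge3$. Both statements remain open.
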